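# The finite system scheme for infinite rate mutually catalytic and symbiotic branching on tori and general graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döring, Klenke and Mytnik proved the finite system scheme for infinite rate mutually catalytic branching on the complete graph. We prove it on the torus in every dimension $d\ge3$, with an explicit limiting branching rate and no moment assumptions. Convergence of the average mass holds on a general class of graphs and extends to every correlation $\rho\in(-1,1)$. For $\rho>0$ the limit is a process with stable jumps. On tori our hypotheses hold when $d\ge3$ and $\rho<\cos\frac{2\pi}{d+2}$. We show that this is exactly the coexistence region on $\mathbb Z^d$, which disproves a conjecture of Döring and Mytnik.

## 1. Introduction

### 1.1 The model

Fix $\rho\in(-1,1)$. Define $p>1$ by $\rho=-\cos(\pi/p)$, and put
$$q=\min(p,2),\qquad c_p=\frac{p^2\sin(\pi/p)}{\pi}.$$
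Thus $p>2$, $p=2$ or $p<2$ according as $\rho<0$, $\rho=0$ or $\rho>0$. Write $|z|=|z_1|+|z_2|$ and $E=\{z\in\mathbb R_+^2:z_1z_2=0\}$.

Let $\nu$ be the measure on $E$ with density $c_py_1^{p-1}(y_1^p-1)^{-2}$ on the first axis and $c_py_2^{p-1}(y_2^p+1)^{-2}$ on the second. For $r>0$, let $\nu_{(r,0)}$ be the image of $r^{-1}\nu$ under $y\mapsto ry$, and let $\nu_{(0,r)}$ be its reflection in the diagonal. Put $\nu_0=0$.

Let $a$ be a symmetric stochastic matrix on a countable set $S$, and put $\mathcal A=a-\mathrm{Id}$ and $P_t=e^{t\mathcal A}$. For $x=(u,v)\in E^S$ set
$$b_j(x)=\mathbf 1_{\{u(j)>0\}}\,av(j)+\mathbf 1_{\{v(j)>0\}}\,au(j).$$
*Infinite rate symbiotic branching* is the $E^S$-valued process $X_t=(u_t,v_t)$ satisfying
$$X_t(j)=X_0(j)+\int_0^t\mathcal AX_s(j)\,ds+M_t(j).\tag{1}$$
Here site $j$ jumps to $dy$ at rate $b_j(X_{t-})\nu_{X_{t-}(j)}(dy)$, distinct sites never jump together, and the local martingale $M(j)$ is the compensated sum of the jumps at $j$. The case $\rho=0$ is the process MCB($\infty$) of [DKM].

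Equation (1) has a unique weak solution, which is Markov. This is [KM1, Theorems 1.1 and 1.3] for $\rho=0$, and the main theorem of [DM1], with the remark following it, for general $\rho$. For infinite $S$ the state space consists of the configurations that are summable against a suitable summable weight. On $\mathbb Z^d$ and on tori, $a$ will always be the simple random walk kernel.

### 1.2 Previous results

The finite system scheme is due to Cox and Greven [CG]. For (1), the best result I know of is that of Döring, Klenke and Mytnik [DKM]. They take $\rho=0$ and $a\equiv1/N$ on $N$ sites, and impose moment bounds on the initial state. They show that the average mass, on the time scale $N/\log N$, converges to the solution of
$$dZ^i=\sqrt{(8/\pi)Z^1Z^2}\,dB^i,\qquad i=1,2.$$
They also identify the local limit. Their proof uses that $N^{-1}\sum_jb_j(x)|x(j)|$ is exactly twice the product of the two average masses. This identity is special to the complete graph.

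On tori the scheme is known for related models of finite variance: the voter model [C], finite rate mutually catalytic branching [CDG], and a particle version with small branching rate [JM].

On $\mathbb Z^d$, *coexistence is possible* if, for some summable initial state, both total masses have positive limits with positive probability. For $\rho=0$ [KM2] and $\rho<0$ [DM2], this holds exactly when $d\ge3$. The case $\rho>0$ is posed as an open problem in [DM2, §2.3], with the conjecture that coexistence is then always impossible at infinite rate.

### 1.3 New results

Put $\alpha=\pi/(2p)$ and $w(z)=z_1e^{-i\alpha}+z_2e^{i\alpha}$. Define
$$h(z)=z_1z_2\quad(\rho\le0),\qquad h(z)=\frac{\operatorname{Re}\,w(z)^p}{p\sin(\pi/p)}\quad(\rho>0).$$
The function $h$ is homogeneous of degree $q$, vanishes on $E$, and is positive in the open quadrant. Also $h(z)\le C(z_1z_2)^{q/2}$. Define $\beta_N$, $\ell$ and $\mathcal L$ as follows.

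| | $\beta_N$ | $\ell(r)$ | $\mathcal Lf(z)$ |
|---|---|---|---|
| $\rho<0$ | $N$ | $r$ | $-\frac1{2\rho}(\partial_1^2+2\rho\,\partial_1\partial_2+\partial_2^2)f(z)$ |
| $\rho=0$ | $N/\log N$ | $r\log(e+1/r)$ | $\frac2\pi\Delta f(z)$ |
| $\rho>0$ | $N^{p-1}$ | $r^{p-1}$ | $c_p\sum_{i=1}^2\int_0^\infty[f(z+se_i)-f(z)-s\partial_if(z)]s^{-1-p}ds$ |

In each case $\ell$ is concave and increasing, $\ell(0)=0$, $\ell(r)\ge r^{q-1}$, and $\beta_N\ell(1/N)\to1$.

Consider site spaces $(S_N,a_N)$ with $|S_N|=N$, where $N\to\infty$ along some sequence. Put $P^*_t=\max_{k,j}P_t(k,j)$, which is nonincreasing in $t$. We assume that there are times $\tau_N=o(\beta_N)$ and a constant $G\in(0,\infty)$ such that:

* **(H1)** $\max_{k,j}|NP_{\tau_N/2}(k,j)-1|\to0$.
* **(H2)** $\lim_{R\to\infty}\limsup_N\int_R^{\tau_N}\ell(P_t^*)\,dt=0$.
* **(H3)** $N^{-1}\sum_j|G_N(j)-G|\to0$, where $G_N(j)=\int_0^{\tau_N}\sum_kP_t(k,j)^q\,dt$.

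Let $X^N$ solve (1) on $S_N$, and put $Z^N_t=N^{-1}\sum_kX^N_t(k)$.

**Theorem 1.** *Assume (H1)–(H3), and suppose that*
$$Z_0^N\Rightarrow Z_0,\qquad N^{-1}\max_k|X_0^N(k)|\to0\ \text{ in probability}.\tag{2}$$
*Then $(Z^N_{\beta_Nt})_{t\ge0}\Rightarrow Z$ in the Skorokhod topology. The limit is the unique $\mathbb R_+^2$-valued solution, started from $Z_0$, of the martingale problem for $G^{-1}h(z)\mathcal L$ on $C_b^3(\mathbb R^2)$.*

For $\rho\le0$ the limit solves $dZ^i=\sqrt{\gamma^*Z^1Z^2}\,dB^i$ with $\rho$-correlated Brownian motions, where
$$\gamma^*=\frac1{|\rho|G}\quad(\rho<0),\qquad\gamma^*=\frac4{\pi G}\quad(\rho=0).$$
For $\rho>0$ it is a pair of independent spectrally positive $p$-stable processes, run at the common speed $h(Z)/G$.

**Examples.** We have $\sum_kP_t(k,j)^q\le\ell(P^*_t)$. So (H2) reduces (H3) to convergence on bounded time intervals.

*Tori.* Let $S_N=(\mathbb Z/L\mathbb Z)^d$. The standard bounds $P_t^*\le C(t^{-d/2}+N^{-1})$ and $|P_t(k,j)-N^{-1}|\le e^{-ct/L^2}$ give (H1)–(H3) with $\tau_N=(L\log L)^2$, provided that
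$$d(q-1)>2,\quad\text{equivalently}\quad d\ge3\ \text{ and }\ \rho<\cos\frac{2\pi}{d+2}.\tag{3}$$
Here $G=\int_0^\infty\sum_{k}P_t(0,k)^q\,dt$, computed on $\mathbb Z^d$. For $\rho=0$ this is half the Green function at the origin. Hence MCB($\infty$) on the torus has, for every $d\ge3$,
$$\gamma^*=\frac8\pi\;\mathbb P(\text{simple random walk on }\mathbb Z^d\text{ never returns to }0).$$

*Complete graphs.* For every $\rho$, the hypotheses hold with $\tau_N=(\log N)^2$ and $G=1/q$. For $\rho=0$ this gives $\gamma^*=8/\pi$. The assumptions of [DKM] imply (2) by a union bound, so their Theorem 1 is a special case.

*Expanders.* For regular graphs of fixed degree with a uniform spectral gap, $|P_t(k,j)-N^{-1}|\le e^{-ct}$. If they converge locally to the regular tree, the hypotheses hold for every $\rho$, with $\tau_N=(\log N)^2$ and $G$ computed on the tree.

For the local part of the scheme, let $Q_\theta$ be the exit law from the open quadrant of a $\rho$-correlated Brownian motion started at $\theta\in\mathbb R_+^2$. We regard torus configurations as periodic configurations on $\mathbb Z^d$.

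**Theorem 2.** *Assume (2), and consider either tori satisfying (3) or complete graphs. For each $t>0$,*
$$\big(Z^N_{\beta_Nt},\,(X^N_{\beta_Nt+s}(k))_{s\ge0,\,k}\big)\Rightarrow\big(Z_t,\,(X_s(k))_{s\ge0,\,k}\big)$$
*in finite-dimensional distributions. Given $Z_t=\theta$, the process $X$ is as follows.*

(a) *For tori, $X$ solves (1) on $\mathbb Z^d$ with invariant initial law $\mu_\theta$. This law is the long-time limit of the process started from $Q_\theta^{\otimes\mathbb Z^d}$.*

(b) *For complete graphs, the coordinates of $X$ are independent stationary Markov processes, with marginal $Q_\theta$ and transition kernel $\xi\mapsto Q_{e^{-s}\xi+(1-e^{-s})\theta}$.*

**Theorem 3.** *For (1) on $\mathbb Z^d$, coexistence is possible if and only if (3) holds.*

Theorem 3 is new for $\rho>0$. The critical correlation is $(\sqrt5-1)/4$ for $d=3$ and $1/2$ for $d=4$. We make no claim about scaling limits on tori when (3) fails.

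The main tool is an exact linear identity for the rate of large jumps, together with a uniform integrability bound (Lemma 4). These allow us to average that rate without second moments and without knowing the equilibria.

## 2. Weighted martingales

### 2.1 The jump kernel

Let $r=|\xi|>0$. Under $\nu_\xi$, the jump size $s=|y-\xi|$ has density at most
$$Cs^{-2}\quad(s\le r),\qquad Cr^{p-1}s^{-1-p}\quad(s\ge r).\tag{4}$$
Integrating gives
$$\int(s^2\wedge s)\,d\nu_\xi\le C\ell(r).\tag{5}$$
A beta integral gives $\int y_2\,\nu(dy)=1$.

Call $f$ *admissible* if it is $C^2$ near $\mathbb R_+^2$ and, for some $\kappa<p$, satisfies $|f(n+y)|\le C(1+|y|)^\kappa$ for $y\in E$, locally uniformly in $n\in\mathbb R_+^2$. For $\xi\in E$ and $m-\xi\in\mathbb R_+^2$, put
$$R_f(m,z)=f(m+z)-f(m)-\nabla f(m)\cdot z,\qquad If(m,\xi)=\int R_f(m,y-\xi)\,\nu_\xi(dy).$$
By (4), the integral of $|R_f|$ is finite and locally bounded in $(m,\xi)$.

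The map $w$ sends the quadrant onto the wedge $|\arg w|\le\alpha$. From now on, *harmonic* means harmonic as a function of $w$.

**Lemma 1.** (a) *Let $g$ be continuous on $\mathbb R_+^2$, harmonic in the interior, $C^2$ near $\xi\in E\setminus\{0\}$, and $O(|z|^\kappa)$ at infinity for some $\kappa<p$. Then $\int R_g(\xi,y-\xi)\,\nu_\xi(dy)=0$.*

(b) *For $f=h(n+\cdot)$ we have $If(m,\xi)=-|\xi|^{q-1}$. Here $n\in\mathbb R_+^2$, and $n\neq0$ if $\rho>0$.*

*Proof.* (a) By scaling and symmetry, take $\xi=(1,0)$. The map $z\mapsto iw(z)^p$ sends the quadrant onto the upper half-plane. It sends $\xi$ to $1$, and $\nu$ to a multiple of $(t-1)^{-2}dt$.

In this coordinate, $z\mapsto R_g(\xi,z-\xi)$ becomes a harmonic function $\tilde g$. It is continuous up to the boundary, has growth exponent less than one, and vanishes to second order at $1$. By reflection and Liouville's theorem, $\tilde g$ equals its Poisson integral. Dominated convergence gives
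$$0=\lim_{\varepsilon\downarrow0}\frac{\tilde g(1+i\varepsilon)}\varepsilon=\frac1\pi\int_{\mathbb R}\frac{\tilde g(t)}{(t-1)^2}\,dt.$$

(b) Take $\xi=(r,0)$. If $\rho\le0$, then $If=\int(y_1-r)y_2\,d\nu_\xi=-r$.

If $\rho>0$, the function $g(z)=h(n+m-\xi+z)-h(z)$ is harmonic and $O(|z|^{p-1})$. Since $h=0$ on $E$, this bound also shows that $f$ is admissible. Now (a) and $\nabla h(r,0)=(0,r^{p-1})$ give
$$If(m,\xi)=\int R_h(\xi,y-\xi)\,d\nu_\xi=-r^{p-1}\int y_2\,d\nu_\xi=-r^{p-1}.\qquad\square$$

**Lemma 2.** *For $f\in C_b^3(\mathbb R^2)$ we have $|If(m,\xi)|\le C_f\ell(|\xi|)$. Moreover, $If(m,\xi)/\ell(|\xi|)-\mathcal Lf(m)\to0$ as $\xi\to0$, uniformly in $m$.*

*Proof.* The bound follows from (5). For the limit, take $\xi=(r,0)$; the other axis is symmetric.

Let $p>2$, and put $\sigma_{jk}=\int(y-e_1)_j(y-e_1)_k\,\nu(dy)$. Taylor's formula and dominated convergence show that $If/r$ is uniformly close to $\frac12\sum\sigma_{jk}\partial_j\partial_kf(m)$ for small $r$. We have $\sigma_{12}=-1$. Lemma 1(a), applied to the real and imaginary parts of $w^2$, gives
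$$e^{-2i\alpha}\sigma_{11}+2\sigma_{12}+e^{2i\alpha}\sigma_{22}=0.$$
Hence $\sigma_{11}=\sigma_{22}=1/\cos2\alpha=-1/\rho$, as required.

Let $p\le2$. The region $|y|\le2r$ contributes $O(r)$. At $y=se_i$ with $s>2r$, the density of $\nu_\xi$ is $c_pr^{p-1}s^{-1-p}(1+O(r/s))$. Also $R_f(m,y-\xi)=R_f(m,y)+O(rs)$ and $R_f(m,y)=O(s^2)$. Therefore
$$If(m,\xi)=c_pr^{p-1}\sum_i\int_{2r}^\infty R_f(m,se_i)s^{-1-p}\,ds+O(r).$$
This equals $r^{p-1}\mathcal Lf(m)+O(r)$ if $p<2$. It equals $\frac2\pi r\log(1/r)\Delta f(m)+O(r)$ if $p=2$. $\square$

### 2.2 Estimates on an arbitrary finite graph

In this subsection $S$ is finite and $X_0=x$ is deterministic. Constants do not depend on $S$, $a$ or $x$. Write $\langle\phi,x\rangle=\sum_j\phi(j)x(j)$, and write $|x|$ for the function $j\mapsto|x(j)|$.

Fix $t>0$ and $\phi:S\to\mathbb R_+$. For $s\le t$ put
$$\phi_s=P_{t-s}\phi,\qquad m_s=\langle\phi_s,X_s\rangle.$$
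By (1), $m$ is a purely discontinuous local martingale in $\mathbb R_+^2$. The image of $\nu_\xi$ under multiplication by $c>0$ is $c\,\nu_{c\xi}$. So Itô's formula shows that, for admissible $f$,
$$f(m_s)-\int_0^s\sum_j\phi_r(j)\,b_j(X_r)\,If\big(m_r,\phi_r(j)X_r(j)\big)\,dr\tag{6}$$
is a local martingale. Define
$$\psi_j(x)=b_j(x)|x(j)|^{q-1},\qquad A_s=\int_0^s\sum_j\phi_r(j)^q\psi_j(X_r)\,dr,$$
$$B_s=\int_0^s\sum_j\phi_r(j)\,b_j(X_r)\,\ell\big(\phi_r(j)|X_r(j)|\big)\,dr,$$
$$\Gamma=\langle\phi,aP_t|x|\rangle,\qquad\delta_s=\max_j\ \phi_s(j)\,P_s|x|(j).$$

**Lemma 3.** (a) *We have $\mathbb EX_t\le P_tx$. For every nonnegative, nondecreasing, concave $g$,*
$$\mathbb E\big[b_j(X_t)\,g(|X_t(j)|)\big]\le aP_t|x|(j)\;g\big(P_t|x|(j)\big).$$

(b) *For $r\le r'\le t$, put $J=\Gamma\int_r^{r'}\ell(\delta_s)\,ds$. Then*
$$\mathbb E(B_{r'}-B_r)\le J,\qquad\mathbb E\sup_{r\le s\le r'}|m_s-m_r|\le C(J+\sqrt J).$$

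(c) *For $0<\kappa<p$ and every stopping time $\sigma\le t$, we have $\mathbb E|m_\sigma|^\kappa\le C_\kappa(1+|m_0|)^\kappa$.*

*Proof.* (a) The processes $P_{t-s}u_s(j)$ and $P_{t-s}v_s(l)$ are nonnegative local martingales, which gives the first claim. Every jump at a site has $\Delta u\,\Delta v\le0$, so their covariation is nonincreasing. Their product is therefore a supermartingale, and
$$\mathbb E[u_t(j)v_t(l)]\le P_tu_0(j)\,P_tv_0(l).$$
For $\rho=0$ this is [KM1, Lemma 3.7].

Bound $g$ by a supporting line at $P_tu_0(j)$, whose two coefficients are nonnegative. This gives
$$\mathbb E[g(u_t(j))\,av_t(j)]\le g(P_tu_0(j))\,aP_tv_0(j).$$
If $P_tu_0(j)=0$, then $u_t(j)=0$ a.s. and the same bound holds. Now add the bound with $u$ and $v$ exchanged.

(b) The first inequality follows from (a), because $\langle\phi_s,aP_s|x|\rangle=\Gamma$. Split the jumps of $m$ in $(r,r']$ at size $1$. By (5), the compensated small jumps have expected quadratic variation at most $CJ$. The compensated large jumps have expected total variation at most $CJ$. Apply Doob's inequality to the former.

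(c) We use harmonic majorization as in [B]; the critical exponent $p$ for symbiotic branching was found in [BDE]. Since $\kappa\alpha<\pi/2$, the function $f(z)=\operatorname{Re}(1+w(z))^\kappa$ is comparable to $(1+|z|)^\kappa$ on the quadrant. Lemma 1(a) gives $If=0$. So $f(m)$ is a nonnegative local martingale. $\square$

**Lemma 4.** *The process $h(m_s)+A_s$, $s\le t$, is a martingale. For each $K<\infty$, the variables $h(m_\sigma)$ and $A_t$ are uniformly integrable over all $S,a,x,\phi,t$ with $|m_0|+\mathbb EB_t\le K$ and all stopping times $\sigma\le t$.*

*Proof.* We first treat $h(m_\sigma)$.

If $\rho<0$, use Lemma 3(c) with $\kappa\in(2,p)$.

If $\rho>0$, then $(m^1+n_1)(m^2+n_2)$ is a supermartingale for $n\in\mathbb R_+^2$, as in Lemma 3(a). Since $h(z)\le C(z_1z_2)^{p/2}$, the variables $h(n+m_\sigma)$ with $|n|\le1$ are bounded in $L^{2/p}$, and $2/p>1$.

Let $\rho=0$. Put $\lambda(z)=\log\log(e+z_1+z_2)$ and $f=h\lambda$. Then $f$ is nonnegative and admissible. We claim that
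$$If(m,\xi)\le C\ell(|\xi|).\tag{7}$$
Write $n=m-\xi$, $R=e+|n|$, $r=|\xi|$ and $s=|y-\xi|$. Let $Dh=h(n+y)-h(n+\xi)$, and define $D\lambda$ in the same way. Since $y_1y_2=\xi_1\xi_2=0$, we have $|Dh|\le Rs$. By concavity,
$$|D\lambda|\le\log\log(R+s)-\log\log R\le\frac{\log(1+s/R)}{\log R}.$$
The product rule reads
$$If=\lambda\,Ih+h\,I\lambda+\int Dh\,D\lambda\,d\nu_\xi.$$
The first two terms are nonpositive, by Lemma 1(b) and concavity. So (4) gives
$$If\le\frac{Cr}{\log R}\Big(1+\int_{r/R}^\infty\frac{\log(1+s)}{s^2}\,ds\Big)\le\frac{Cr\log(e+R/r)}{\log R}\le Cr\log(e+1/r).$$
This proves (7). By (6), localization and Fatou's lemma, $\mathbb Ef(m_\sigma)\le f(m_0)+C\,\mathbb EB_t$. Since $\lambda\to\infty$ as $h\to\infty$, the variables $h(m_\sigma)$ are uniformly integrable.

Next we prove the martingale property. For $\rho\le0$, formula (6) and Lemma 1(b) show that $h(m)+A$ is a nonnegative local martingale. In particular $A_t$ is integrable. By the above the process is of class (D), so it is a martingale. For $\rho>0$, apply this argument to $h(n+m)+A$ and let $n\to0$.

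Finally, let $\sigma$ be the first time $A$ reaches $c$, capped at $t$. Since $A$ is continuous, optional stopping gives
$$\mathbb E(A_t-c)^+\le\mathbb E[h(m_\sigma);A_t\ge c],\qquad\mathbb P(A_t\ge c)\le h(m_0)/c.$$
Hence the variables $A_t$ are uniformly integrable too. $\square$

Take $\phi=\mathbf 1_k$. Then $m_t=X_t(k)\in E$, so $h(m_t)=0$. Lemma 4 gives the exact identity
$$h\big(P_tx(k)\big)=\mathbb E\int_0^t\sum_jP_{t-s}(k,j)^q\,\psi_j(X_s)\,ds.\tag{8}$$

## 3. Proof of Theorem 1

By conditioning on the initial state, it suffices to treat deterministic $x=x_N$ with $Z^N_0\to z$ and $\eta_N:=\|x\|_\infty/N\to0$. Let $K\geq 1$ bound $|Z_0^N|$. Fix $T\geq 1$, take $N$ large, and write $X,\tau,\beta$ for $X^N,\tau_N,\beta_N$. Put $\tilde Z^N_t=Z^N_{\beta t}$.

### Step 1. A priori bounds

The convergence in (H1) persists at all times $s\ge\tau/2$. Thus
$$P_s|x|\le N(\eta_N\wedge KP_s^*)\ \text{ for all }s,\qquad P_s^*\le2/N\ \text{ for }s\ge\tau/2.\tag{9}$$
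By (H2) and $\beta\ell(1/N)\to1$,
$$\int_0^{2T\beta}\ell(P_s^*)\,ds\le C,\qquad\int_0^\tau\ell(\eta_N\wedge KP_s^*)\,ds\to0.\tag{10}$$

First take $\phi\equiv1/N$, so that $m=Z^N$. Then $\Gamma\le K$ and $\delta_s\le\eta_N\wedge KP^*_s$. Lemma 3(b) gives
$$\mathbb EB_\tau\to0,\qquad\sup_{s\ge0}\mathbb E\sup_{r\le\tau}|Z^N_{s+r}-Z^N_s|\to0.\tag{11}$$
It also gives $\mathbb EB_{T\beta}\le C$. By Lemma 4, the variables $h(Z^N_s)$, $s\le T\beta$, are uniformly integrable in $N$ and $s$.

Next take $\phi=\mathbf 1_k$ and $t\in[\tau,2T\beta]$. Then $|m_0|\le2K$, $\Gamma\le2K$, and
$$\delta_s\le KNP^*_sP^*_{t-s}\le2KP^*_{s\wedge(t-s)}.$$
So $\mathbb EB_t\le C$. By Lemma 4, the variables
$$A^{k,t}=\int_0^t\sum_jP_{t-s}(k,j)^q\psi_j(X_s)\,ds$$
are uniformly integrable in $N$, $k$ and $t\in[\tau,2T\beta]$.

For $s\in[t-1,t]$ we have $P_{t-s}(k,k)\ge1/e$. Hence
$$\int_{t-1}^t\psi_k(X_s)\mathbf 1_{\{|X_s(k)|>R\}}\,ds\le e^qA^{k,t}\,\mathbf 1_{\{\sup_s|m_s|>R/e\}}.$$
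The event on the right has probability at most $2eK/R$. Summing over unit intervals gives
$$\lim_{R\to\infty}\limsup_N\frac1{\beta N}\sum_k\int_\tau^{T\beta}\mathbb E\big[\psi_k(X_s);|X_s(k)|>R\big]\,ds=0.\tag{12}$$
Finally, Lemma 3(a) and (9) give
$$\mathbb Eb_j(X_s)+\mathbb E\psi_j(X_s)\le C\qquad(s\ge\tau,\ j\in S_N).\tag{13}$$

### Step 2. Averaging

Define the continuous nondecreasing process
$$\Lambda^N_t=\frac1{\beta N}\sum_j\int_0^{\beta t}\mathbf 1_{\{s\ge\tau\}}\psi_j(X_s)\,ds.$$
We prove that
$$\mathbb E\sup_{t\le T}\Big|\Lambda^N_t-\frac1G\int_0^th(\tilde Z^N_s)\,ds\Big|\to0.\tag{14}$$

For $r\le T\beta$ put
$$\zeta_r=\frac1N\sum_{k,j}\int_r^{r+\tau}P_{r+\tau-s}(k,j)^q\psi_j(X_s)\,ds.$$
Since $0\le\zeta_r\le N^{-1}\sum_kA^{k,r+\tau}$, these variables are uniformly integrable. By (8) and the Markov property,
$$\mathbb E[\zeta_r\mid\mathcal F_r]=\frac1N\sum_kh\big(P_\tau X_r(k)\big).$$
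By (H1), $\max_k|P_\tau X_r(k)-Z^N_r|\le o(1)|Z^N_r|$. Also $\mathbb E|Z^N_r|\le K$. Continuity of $h$ and uniform integrability therefore give
$$\sup_{r\le T\beta}\mathbb E\big|\mathbb E[\zeta_r\mid\mathcal F_r]-h(Z^N_r)\big|\to0.\tag{15}$$

Fix $t\in(0,T]$ and $c>0$. The variables $\zeta_r\wedge c-\mathbb E[\zeta_r\wedge c\mid\mathcal F_r]$ are bounded by $c$ in absolute value. They are orthogonal at times at least $\tau$ apart. So their integral over $[\tau,\beta t]$, divided by $\beta$, has second moment at most $2c^2T\tau/\beta$, which tends to $0$. Removing the truncation by uniform integrability, we obtain
$$\frac1\beta\int_\tau^{\beta t}\big(\zeta_r-\mathbb E[\zeta_r\mid\mathcal F_r]\big)\,dr\to0\quad\text{in }L^1.\tag{16}$$

By Fubini's theorem,
$$\int_\tau^{\beta t}\zeta_r\,dr=\frac1N\sum_j\int_\tau^{\beta t+\tau}\omega_j(s)\psi_j(X_s)\,ds.$$
The deterministic weights satisfy $0\le\omega_j\le G_N(j)$, and $\omega_j=G_N(j)$ on $[2\tau,\beta t]$. By (13) and (H3),
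$$\mathbb E\Big|\frac1\beta\int_\tau^{\beta t}\zeta_r\,dr-G\Lambda^N_t\Big|\le C\Big(\frac\tau\beta+\frac1N\sum_j|G_N(j)-G|\Big)\to0.$$

Together with (15) and (16), this gives $L^1$ convergence in (14) for each fixed $t$. Both processes in (14) are nondecreasing. On any interval of length $\varepsilon$, the second increases by at most
$$G^{-1}\Big(c\varepsilon+\int_0^T(h(\tilde Z^N_s)-c)^+\,ds\Big).\tag{17}$$
Its expectation is uniformly small if we choose first $c$ large and then $\varepsilon$ small. Using a time grid of mesh $\varepsilon$ proves (14).

### Step 3. The generator

Fix $f\in C_b^3(\mathbb R^2)$, and put
$$\varepsilon_N(r)=\sup_{m,\ |\xi|=r}\big|\beta\,If(m,\xi/N)-r^{q-1}\mathcal Lf(m)\big|.$$
In all three cases, $\beta\ell(r/N)\le C(1+r^{q-1})$, and $\beta\ell(r/N)\to r^{q-1}$ uniformly on bounded sets. By Lemma 2, $\varepsilon_N(r)\le C(1+r^{q-1})$, and $\varepsilon_N\to0$ uniformly on bounded sets. For $R\ge1$,
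$$b_j(X_s)\,\varepsilon_N(|X_s(j)|)\le b_j(X_s)\sup_{r\le R}\varepsilon_N(r)+C\psi_j(X_s)\mathbf 1_{\{|X_s(j)|>R\}}.$$

Apply (6) with $\phi\equiv1/N$. The drift on $[0,\tau]$ has total variation at most $CB_\tau$, which is negligible by (11). After time $\tau$, use the last display with (12) and (13). We conclude that
$$f(\tilde Z^N_t)-\int_0^t\mathcal Lf(\tilde Z^N_s)\,d\Lambda^N_s-\mathcal E^{N,f}_t\tag{18}$$
is a martingale on $[0,T]$, where the expected total variation of $\mathcal E^{N,f}$ tends to $0$.

### Step 4. Tightness and limit points

The maximal inequality gives $\mathbb P(\sup_t|\tilde Z_t^N|>R)\le K/R$. Let $\sigma\le\sigma'\le(\sigma+\varepsilon)\wedge T$ be stopping times. Applying (18) to $f$ and $f^2$ gives
$$\mathbb E\big(f(\tilde Z^N_{\sigma'})-f(\tilde Z^N_\sigma)\big)^2\le C\,\mathbb E(\Lambda^N_{\sigma'}-\Lambda^N_\sigma)+o(1).$$
By (14) and (17), the right side vanishes as $N\to\infty$ and then $\varepsilon\to0$. Choosing $f$ equal to a coordinate on a large ball verifies Aldous's tightness criterion.

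Suppose $\tilde Z^N\Rightarrow Z$ along a subsequence. By (14), $\Lambda^N$ converges jointly to the continuous process $G^{-1}\int_0^\cdot h(Z_s)\,ds$. Since $Z$ has only countably many jumps, the integrals in (18) converge jointly as well. The variables $\Lambda^N_T$ are uniformly integrable by (14) and Step 1. Hence
$$f(Z_t)-G^{-1}\int_0^th(Z_s)\mathcal Lf(Z_s)\,ds$$
is a martingale.

Every $z\in\mathbb R_+^2$ is the limiting average of uniformly bounded configurations. So solutions exist from every starting point.

### Step 5. Uniqueness

We use the self-duality function of Mytnik [M] and Etheridge and Fleischmann [EF]:
$$z\diamond y=-z_1w(y)-z_2\overline{w(y)},\qquad F(z,y)=e^{z\diamond y}.$$
It is symmetric, and $|F|\le1$ for $z,y\in\mathbb R_+^2$. The functions $F(\cdot,y)$, $y\in\mathbb R_+^2$, separate points and are closed under products and conjugation. So they determine finite measures on $\mathbb R_+^2$. Each agrees on the quadrant with a function in $C_b^3(\mathbb R^2)$.

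Direct computation gives
$$\mathcal LF(\cdot,y)=c\,h(y)F(\cdot,y),$$
with $c$ depending only on $\rho$. For $\rho\le0$ this follows from $w^2+2\rho w\bar w+\bar w^2=4(1-\rho^2)y_1y_2$, where $w=w(y)$. For $\rho>0$ the multiplier is a constant times $w^p+\bar w^p$.

Any solution $Z$ is a semimartingale with the characteristics prescribed by its generator [JS, II.2.42]. Thus it has no fixed time of discontinuity, its coordinates are local martingales, and $[Z^1,Z^2]$ is nonincreasing. It follows that $Z^1Z^2$ is a supermartingale, so $\sup_t\mathbb Eh(Z_t)<\infty$ for a deterministic starting point.

Let $Z$ and $Z'$ be independent solutions started at $z$ and $y$. Both partial derivatives of $(s,t)\mapsto\mathbb EF(Z_s,Z'_t)$ equal the bounded function
$$cG^{-1}\,\mathbb E[h(Z_s)h(Z'_t)F(Z_s,Z'_t)].$$
Hence $\mathbb EF(Z_t,y)=\mathbb EF(z,Z_t')$ [EK, Lemma 4.4.10]. The one-dimensional distributions are therefore unique, and so is the law of $Z$ [EK, Theorem 4.4.2]. This proves Theorem 1. $\square$

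## 4. Proof of Theorem 2

### 4.1 Duality

Put $H(x,y)=\prod_kF(x(k),y(k))$. By [KM1, Theorems 1.1 and 1.3] and [DM1] (see also [DM2, Theorem 1.1]), the solution of (1) has the following property. For every finitely supported $y\in E^S$,
$$H(X_t,y)-\int_0^tH(X_s,y)\sum_k\mathcal AX_s(k)\diamond y(k)\,ds\quad\text{is a martingale.}\tag{19}$$
The bound $\mathbb EX_t\le P_t\,\mathbb EX_0$ also holds on $\mathbb Z^d$. It follows from (1) by localization and Gronwall's inequality in the weighted norm.

For $y\in E$ the function $F(\cdot,y)$ is bounded and harmonic, so
$$\int F(\xi,y)\,Q_\theta(d\xi)=F(\theta,y).\tag{20}$$
By symmetry, the restriction to $E$ of each $F(\cdot,\theta)$ is a mixture of the functions $F(\cdot,y)$, $y\in E$. So the functions $H(\cdot,y)$ in (19) determine finite measures on $E^S$.

Let $D_n=[-n,n]^d\cap\mathbb Z^d$, and let $H_n$ denote the product restricted to $D_n$. Let $X$ and $Y$ be independent solutions, each on $\mathbb Z^d$ or on a torus of side greater than $2n+3$. Suppose that $\sup_k\mathbb E|X_0(k)|\le K$ and that $Y_0=y$ is deterministic and summable. Then
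$$\mathbb E\Big|\mathbb E\big[H_n(X_t,y)-H_n(X_0,Y_t)\,\big|\,X_0\big]\Big|\le K\int_0^t\sum_{k\in D_{n+1}\setminus D_{n-1}}P_s|y|(k)\,ds,\tag{21}$$
where $P_s$ is the migration semigroup of $Y$.

To see this, apply (19) to $(s,r)\mapsto\mathbb E[H_n(X_s,Y_r)\mid X_0]$. The difference of its two partial derivatives is the conditional expectation of
$$H_n(X_s,Y_r)\sum_{k\in D_n,\ l\notin D_n}a(k,l)\big(X_s(l)\diamond Y_r(k)-X_s(k)\diamond Y_r(l)\big).$$
Integrate along $s+r=t$ [EK, Lemma 4.4.10], and use $|z\diamond y|\le|z||y|$ and the first moment bound.

The right side of (21) tends to $0$ as $n\to\infty$. For fixed, finitely supported $y$, it does so uniformly in the size of the torus. If $X$ and $Y$ live on the same finite graph, the same argument for $H$ has no boundary terms and gives the usual self-duality
$$\mathbb E_xH(X_t,y)=\mathbb E_yH(x,Y_t).\tag{22}$$

We will use the following consequence of (21).

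**Stability.** Consider solutions $X^{(i)}$, on $\mathbb Z^d$ or on growing tori, with $\sup_{i,k}\mathbb E|X^{(i)}_0(k)|<\infty$. Suppose that $(V^{(i)},X_0^{(i)})\Rightarrow(V,X_0)$ in the product topology, where $V^{(i)}$ is an $\mathcal F_0$-measurable random vector. Then $(V^{(i)},X^{(i)})\Rightarrow(V,X)$ in finite-dimensional distributions, where $X$ solves (1) on $\mathbb Z^d$.

Indeed, take $Y$ on $\mathbb Z^d$ in (21). Then $\mathbb E[H(X^{(i)}_t,y)\mid\mathcal F_0]$ is approximated in $L^1$, uniformly for large $i$, by a bounded continuous function of finitely many coordinates of $X_0^{(i)}$. The same function works for $X$. First moments give tightness, so we obtain joint convergence at time $t$. Induction and the Markov property handle several times.

### 4.2 Equilibria

The construction follows the duality method of [DP]. Let $Y$ solve (1) on $\mathbb Z^d$ from a summable $y$, and write $\bar Y_t=\sum_kY_t(k)$. This is a nonnegative supermartingale, with a limit $\bar Y_\infty$. For finitely supported $y$, let $Y^N$ be the corresponding process on the torus.

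Let $X^\theta$ solve (1) on $\mathbb Z^d$ from $Q_\theta^{\otimes\mathbb Z^d}$. By (20) and (21),
$$\mathbb EH(X^\theta_t,y)=\mathbb EF(\theta,\bar Y_t).\tag{23}$$
For finitely supported $y$, the same argument shows that the left side equals $\lim_N\mathbb EF(\theta,\bar Y^N_t)$. Hence, for every $d$ and $\rho$,
$$\bar Y^N_t\Rightarrow\bar Y_t.\tag{24}$$

First moments make the laws of $X_t^\theta$ tight. By (23), they converge as $t\to\infty$ to a law $\mu_\theta$ with
$$\int H(\cdot,y)\,d\mu_\theta=\mathbb EF(\theta,\bar Y_\infty),\qquad\int|x(k)|\,\mu_\theta(dx)\le|\theta|.$$
Stability, applied to the time shifts $X^\theta_{i+\cdot}$, shows that $\mu_\theta$ is invariant.

### 4.3 Tori

Assume (3). We first show that $X^N_\tau\Rightarrow\mu_\theta$ for deterministic initial states $x_N=(u,v)$ with averages tending to $\theta$ and $\eta_N=\|x_N\|_\infty/N\to0$.

Fix a finitely supported $y$. Apply Lemma 3(b) to $Y^N$ with $\phi\equiv1$. Here $\Gamma\le C$ and $\delta_s\le CP_s^*$, so (H2) gives
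$$\lim_{R\to\infty}\limsup_N\mathbb E|\bar Y^N_{\tau/2}-\bar Y^N_R|=0.$$
Together with (24), this yields $\bar Y^N_{\tau/2}\Rightarrow\bar Y_\infty$.

Next apply Lemma 3(b) to $Y^N$ on $[\tau/2,\tau]$, with $t=\tau$ and $\phi=u$. By (9), $\Gamma\le C$ and $\delta_s\le C(\eta_N\wedge KP^*_{\tau-s})$. So (10) gives
$$\langle u,Y^N_\tau\rangle-\langle P_{\tau/2}u,Y^N_{\tau/2}\rangle\to0\quad\text{in }L^1.$$
By (H1), $P_{\tau/2}u\to\theta_1$ uniformly. The same statements hold for $v$ and $\theta_2$. Hence, by (22),
$$\mathbb EH(X^N_\tau,y)=\mathbb E\exp\big(e_1\diamond\langle u,Y^N_\tau\rangle+e_2\diamond\langle v,Y_\tau^N\rangle\big)\to\mathbb EF(\theta,\bar Y_\infty).$$
This proves the claim.

Now take deterministic initial states as in Section 3, and put $t_N=\beta t-\tau$. By (9) and Lemma 3(c), $\mathbb E|X^N_{t_N}(k)|^\kappa\le C$ for a fixed $\kappa\in(1,p)$. A union bound shows that $\|X^N_{t_N}\|_\infty/N\to0$ in probability. By Theorem 1 and (11), $(Z^N_{t_N},Z^N_{\beta t})\Rightarrow(Z_t,Z_t)$.

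The claim and the Markov property at $t_N$ now give $(Z^N_{\beta t},X^N_{\beta t})\Rightarrow(Z_t,X_0)$, where $X_0$ has conditional law $\mu_{Z_t}$. Since $\mathbb E|X^N_{\beta t}(k)|\le2K$, stability proves (a). Random initial states are handled by conditioning.

### 4.4 Complete graphs

We use the argument of [DKM, Lemma 3.1], again with deterministic initial states. Here $\mathcal AX^N(k)=Z^N-X^N(k)$. Fix $t'\ge0$ and $s\le\tau$. Put $y_r=e^{r-s}y$, and let a bar denote total mass. By (19), the process
$$\Theta_r=H(X^N_{t'+r},y_r)\,F(Z^N_{t'},\bar y-\bar y_r),\qquad 0\le r\le s,$$
has drift $\Theta_r\,(Z^N_{t'+r}-Z^N_{t'})\diamond\bar y_r$. By (11), uniformly in $t'$ and $s\le\tau$,
$$\mathbb E\Big|\mathbb E[H(X^N_{t'+s},y)\mid\mathcal F_{t'}]-H\big(e^{-s}X^N_{t'}+(1-e^{-s})Z^N_{t'},\,y\big)\Big|\to0.$$

Take $t'=\beta t-\tau$ and $s=\tau$. By Theorem 1, (11) and (20), the limiting conditional law at time $\beta t$ is $Q_{Z_t}^{\otimes\mathbb N}$. Taking $s$ fixed identifies the transition kernels in the same way. Induction on the number of times proves (b). $\square$

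## 5. Proof of Theorem 3

**The case $d(q-1)>2$.** Choose a finitely supported $y\in E^{\mathbb Z^d}$ with total mass $(1,1)$ and $\|y\|_\infty\le\eta$. Apply Lemma 3(b) to $Y^N$ on $[0,t]$ with $\phi\equiv1$. Let $N\to\infty$ using (24), and then let $t\to\infty$. Fatou's lemma gives
$$\mathbb E|\bar Y_\infty-(1,1)|\le C\big(J_\eta+\sqrt{J_\eta}\big),\qquad J_\eta=\int_0^\infty\ell(\eta\wedge Cs^{-d/2})\,ds.$$
Since $d(q-1)>2$, dominated convergence gives $J_\eta\to0$ as $\eta\to0$. For small $\eta$, both coordinates of $\bar Y_\infty$ are therefore positive with probability close to one.

**The case $d(q-1)\le2$.** First let $y$ be finitely supported. On the torus put $\chi_N(t)=\sum_kP_t(0,k)^q$. Summing (8) over $k$ gives
$$\sum_kh(P_ty(k))=\int_0^t\chi_N(t-s)\,\mathbb E\sum_j\psi_j(Y^N_s)\,ds.$$
Lemma 4 with $\phi\equiv1$ gives
$$\int_0^T\mathbb E\sum_j\psi_j(Y_s^N)\,ds=h(\bar y)-\mathbb Eh(\bar Y^N_T).$$
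Integrate the first identity over $t\le T$ and use the second. Then let $N\to\infty$, using (24) and Fatou's lemma. With $P_t$ and $\chi(t)=\sum_kP_t(0,k)^q$ now computed on $\mathbb Z^d$, we obtain
$$\mathbb Eh(\bar Y_T)+\frac{\int_0^T\sum_kh(P_ty(k))\,dt}{\int_0^T\chi(t)\,dt}\le h(\bar y).\tag{25}$$
By (23), the law of $\bar Y_T$ depends continuously on $y$ in the $\ell^1$ norm. Truncation and Fatou's lemma therefore extend (25) to every summable $y$.

The local central limit theorem gives $\chi(t)\asymp t^{-d(q-1)/2}$, so $\int_0^\infty\chi(t)\,dt=\infty$. With dominated convergence, it also gives $P_ty(k)/P_t(0,k)\to\bar y$ uniformly on $|k|\le R\sqrt t$, for each $R$. By Chebyshev's inequality, the remaining sites contribute at most a fraction $C/R^2$ of $\chi(t)$. Since $h$ is nonnegative, continuous and $q$-homogeneous,
$$\liminf_{t\to\infty}\frac1{\chi(t)}\sum_kh(P_ty(k))\ge h(\bar y).$$
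Letting $T\to\infty$ in (25) gives $\mathbb Eh(\bar Y_\infty)=0$. Thus $\bar Y_\infty\in E$ almost surely, and coexistence is impossible. $\square$
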